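\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Infinitesimal subgroups, characters and the orbit method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sta}{st}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
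\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a definably compact group in a saturated o-minimal expansion
of a real closed field. The definable subsets of $G$ are known to be
governed by the compact Lie group $G/G^{00}$. We drop definability and
determine the characters, or equivalently the finite factor
representations, of the abstract groups $G^{00}$ and (for $G$ definably
connected) $G$. Although $G^{00}$ usually contains nonabelian free
groups, it behaves like a nilpotent group: each of its characters is a
homomorphism from a normal subgroup to the circle, extended by zero. In
the simple case this holds for all congruence subgroups of $G^{00}$. We
then show that a character of $G$ comes from a representation of
$G/G^{00}$, from a coadjoint orbit placed at an infinitesimal scale, or
from a congruence subgroup. The proofs use finite configurations of
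points and lines inside infinitesimal subsets of the $3$-sphere.
\end{abstract}

\section{Introduction}

We study the harmonic analysis of definably compact groups and of their
infinitesimal subgroups, regarded as abstract groups. A {\bf trace} on a
group is a positive definite function which is constant on conjugacy
classes. No continuity, measurability or definability is required. A
{\bf character} is an extreme point of the convex set of traces with
$\phi(1)=1$. Characters correspond to the unitary representations which
generate a finite factor, up to quasi-equivalence. The rotation group
already shows what to expect.

\begin{example}\label{example}
Let $M$ be a real closed field properly containing $\R$. Let $\OO$ be
the ring of elements of $M$ bounded by an integer, $\mm$ its ideal of
infinitesimals, and $\sta\colon\OO\to\R$ the standard part. For $g\in
SO(3,M)$ let $d(g)$ be the largest distance by which $g$ moves a unit
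vector. There are three ways to produce a trace.

First, we can compose a normalized irreducible character of $SO(3,\R)$
with $\sta$. Second, we can fix a positive $\eps\in\mm$ and set
\[
\phi(g)=\frac{\sin s}{s},\qquad s=\sta(d(g)/\eps),
\]
with $\phi(g)=0$ if $d(g)/\eps\notin\OO$. This is the Fourier transform
of a sphere in the Lie algebra, read at the scale $\eps$. Third, we can
take the characteristic function of $\{g\mid d(g)\in I\}$ for an ideal
$I\subset\mm$. We shall see that these are exactly the characters of
$SO(3,M)$.
\end{example}

The kernel of $\sta$ in the example has an analogue in every definably
compact group $G$: the smallest type-definable subgroup $G^{00}$ of
bounded index. As conjectured by Pillay \cite{Pillay}, the quotient
$G/G^{00}$ is a compact Lie group of the same dimension as $G$
\cite{BOPP,HPP08}. Berarducci \cite{Ber07} showed that $G\mapsto
G/G^{00}$ is exact and that $G^{00}$ is torsion free, and he began the
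comparison of the cohomology of $G$ and $G/G^{00}$, which he completed
in \cite{Ber09}. The strongest form of the idea that $G/G^{00}$ controls
$G$ is compact domination.

\begin{theorem}[\cite{HP,HPP11}]\label{cd}
If $X\subset G$ is definable, the cosets of $G^{00}$ which meet both $X$
and its complement form a Haar null subset of $G/G^{00}$.
\end{theorem}

These results concern definable sets, and they say that $G^{00}$ is
negligible. Yet $G^{00}$ is a complicated group: in the simple case it
interprets a real closed valued field \cite{BP}. We ask how much of the
picture survives without definability, and what $G^{00}$ itself
contributes. For traces there is a complete answer.

Call a character $\phi$ {\bf centrally induced} if $|\phi|$ takes only
the values $0$ and $1$. Then $\phi$ is a conjugation invariant
homomorphism from a normal subgroup to the circle, extended by zero.

\begin{theorem}\label{general}
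Let $G$ be a definably compact group in a saturated o-minimal expansion
of a real closed field. Then every character of $G^{00}$ is centrally
induced.
\end{theorem}

The problem reduces to the following case, where we can say more. Let
$M,\OO,\mm$ be as in Example \ref{example}. Let $K$ be a compact
connected simply connected Lie group with simple Lie algebra $\kk$ and
centre $Z$, realized as a real algebraic group of orthogonal matrices.
Put $G=K(M)$. For an ideal $I$ of $\OO$, the {\bf congruence subgroup}
$G(I)$ consists of the $g\in G$ such that $g-1$ has entries in $I$. We
write $G^{00}=G(\mm)$, so $G/G^{00}=K$. For a positive $\eps\in\mm$ we
have the homomorphism
\[
r_\eps\colon G(\eps\OO)\to(\kk,+),\qquad r_\eps(g)=\sta((g-1)/\eps).
\]

\begin{theorem}\label{congruence}
For every ideal $J\subset\mm$, every character of $G(J)$ is centrally
induced.
\end{theorem}

\begin{theorem}\label{list00}
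The characters of $G^{00}$ are exactly the following functions.
\begin{enumerate}
\item The function $\chi\circ r_\eps$ on $G(\eps\OO)$, extended by zero.
Here $0<\eps\in\mm$ and $\chi$ is any homomorphism, continuous or not,
from $(\kk,+)$ to the circle.
\item The characteristic function of $G(I)$. Here $I\subset\mm$ is an
ideal not of the form $\eps\OO$ or $\eps\mm$ with $0<\eps\in\mm$.
\end{enumerate}
\end{theorem}

On passing from $G^{00}$ to $G$ the discontinuous $\chi$ disappear, and
the continuous ones assemble into coadjoint orbits.

\begin{theorem}\label{listG}
The characters of $G$ are exactly the following functions, where
$\omega$ ranges over the homomorphisms from $Z$ to the circle.
\begin{enumerate}
\item[(a)] $\theta\circ\sta$, where $\theta$ is the normalized character
of a continuous irreducible representation of $K$.
\item[(b)] The function
\[
zg\mapsto\omega(z)\int_\Omega e^{i\lambda(r_\eps(g))}\,d\lambda
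\qquad(z\in Z,\ g\in G(\eps\OO)),
\]
extended by zero. Here $0<\eps\in\mm$ and $\Omega\subset\kk^*$ is a
nonzero coadjoint orbit with its invariant probability measure.
\item[(c)] The function $zg\mapsto\omega(z)$ $(z\in Z,\ g\in G(I))$,
extended by zero. Here $I\subset\mm$ is any ideal.
\end{enumerate}
\end{theorem}

Along the way we obtain an analogue of Theorem \ref{cd} for arbitrary
traces, valid at every infinitesimal scale (Corollary \ref{leading} and
Theorem \ref{domination}). We also show that in an ergodic action of $G$
each element acts either trivially or freely, up to null sets (Corollary
\ref{actions}).

We now describe the closest earlier work. The characters of isotropic
simple algebraic groups over infinite fields were determined by Kirillov
\cite{Kirillov}, Peterson and Thom \cite{PT} and Bekka \cite{Bekka}.
Lavi and Levit \cite{LL} treated elementary groups over Noetherian
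rings, where congruence subgroups appear. These proofs start from
unipotent subgroups, and our groups have none. Central induction is
familiar from Howe's work on nilpotent groups \cite{Howe}, whereas
$G(J)$ contains a nonabelian free group whenever $J\neq0$, by the Tits
alternative. We have not found Theorems \ref{general}--\ref{listG} in
the literature.

Our substitute for unipotent subgroups is the amenability of the affine
group, acting on a system of points and lines that we locate in $SU(2)$
(section 4). The use of incidences to bound the variation of matrix
coefficients comes from Lafforgue \cite{Lafforgue} and Lafforgue and de
la Salle \cite{LS}. The idea of looking for automatic regularity was
suggested by the work \cite{OAI} on arbitrary colourings of the plane,
from which we use no result. The last step in the proof of Theorem
\ref{congruence} is an argument in the style of Howe, and the splitting
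in Theorem \ref{domination} is modelled on de Leeuw and Glicksberg
\cite{dLG}.

\section{Leading terms}

Until section 9 we keep the notation $M,\OO,\mm,K,\kk,Z$ and $G=K(M)$.
By {\bf transfer} we mean that a first order statement with real
parameters holds in $M$ iff it holds in $\R$. The ideals of $\OO$ are
convex, hence linearly ordered by inclusion. For an ideal $J$, an
element lies in $J^k$ iff its absolute value is at most $\delta^k$ for
some $\delta\in J$. In particular $\mm^2=\mm$.

Let $|\cdot|$ be the Euclidean norm on matrices and put $\ell(g)=|g-1|$.
Then $\ell$ is subadditive and invariant under conjugation and
inversion, and $G(I)=\{g\mid\ell(g)\in I\}$ is a normal subgroup. Fix a
maximal torus $T$ of $K$ with Lie algebra $\ttt$, and write
$T(I)=T(M)\cap G(I)$.

\begin{definition}
A {\bf scale} is either $1$ or a positive element of $\mm$. With a scale
$\eps$ we associate the following data.
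\[
\begin{array}{l|ccccc}
 & L_\eps & C_\eps & Z_\eps & U_\eps & r_\eps(g)\\ \hline
\eps=1 & K & T & Z & \{a\in K\mid a^2\notin Z\} & \sta(g)\\
\eps\in\mm & (\kk,+) & \ttt & \{0\} & \kk\setminus\{0\} &
\sta((g-1)/\eps)
\end{array}
\]
We call $r_\eps(g)$ the {\bf leading term} of $g\in G(\eps\OO)$ at the
scale $\eps$.
\end{definition}

The group $K$ acts on $L_\eps$ by conjugation, and $Z_\eps$ is its set
of fixed points. The set $U_\eps$ is invariant, open, dense and of full
Haar measure.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $r_\eps\colon G(\eps\OO)\to L_\eps$ is a surjective homomorphism
with kernel $G(\eps\mm)$. It maps $T(\eps\OO)$ onto $C_\eps$, and
$r_\eps(xgx^{-1})=\sta(x)r_\eps(g)\sta(x)^{-1}$ for $x\in G$.
\item $[G(I),G(J)]\subset G(IJ)$. For infinitesimal scales $\eps,\delta$
and $g\in G(\eps\OO)$, $h\in G(\delta\OO)$ we have
$r_{\eps\delta}([g,h])=[r_\eps(g),r_\delta(h)]$.
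\item Every element of $G$ is conjugate to an element of $T(M)$.
\item Each $G(I)$ is divisible, so it has no proper subgroup of finite
index.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is clear for $\eps=1$. For $\eps\in\mm$, additivity follows from
$gh-1=(g-1)+(h-1)+(g-1)(h-1)$. The statements about images follow by
transfer from the fact that $K$ and $1+\kk$ agree to first order at $1$,
as do $T$ and $1+\ttt$. Part 2 follows from
\[
[g,h]-1=\big((g-1)(h-1)-(h-1)(g-1)\big)g^{-1}h^{-1}.
\]
Part 3 holds by transfer. So does part 4: the group $K$ is divisible,
and every $g$ near $1$ has a $k$-th root $h=\exp(k^{-1}\log g)$ with
$\ell(h)\le\ell(g)$.
\end{proof}

An element of $\ttt$ is {\bf regular} if no root vanishes on it.

\begin{lemma}\label{regular}
Let $\eps$ be an infinitesimal scale and let $t\in T(\eps\OO)$ have
regular leading term. Let $I\subset\mm$ be an ideal and $h\in G(\eps
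I)$. Then $th=xtsx^{-1}$ for some $x\in G(I)$ and $s\in T(\eps I)$.
\end{lemma}

\begin{proof}
Put $a=r_\eps(t)$. The map $(X,Y)\mapsto\Ad(\exp X)Y$ from
$\ttt^\perp\times\ttt$ to $\kk$ has invertible differential at $(0,a)$,
so it has a Lipschitz inverse near $a$. This gives real numbers
$\eta,c>0$ for which the following holds in $K$:
\begin{quote}
if $0<e<\eta$, $t\in T$, $|(t-1)/e-a|<\eta$ and $\ell(h)<\eta e$, then
$th=xtsx^{-1}$ with $s\in T$, $\ell(s)\le c\,\ell(h)$ and $\ell(x)\le
c\,\ell(h)/e$.
\end{quote}
Indeed, apply the inverse to $e^{-1}\log(th)$ and to $e^{-1}\log t$,
whose distance is at most a constant times $\ell(h)/e$. Now transfer the
statement to $M$ and take $e=\eps$.
\end{proof}

\section{Traces}

We collect some standard facts; see \cite{Thoma} and \cite[\S\S 2.5,
6.8, 17.3]{Dixmier}. A positive definite function $\phi$ on a group
$\Gamma$ has the form $\phi(g)=\langle\pi(g)\xi,\xi\rangle$, where $\pi$
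is a unitary representation with cyclic vector $\xi$. We use this
notation throughout. Write $\psi\le\phi$ if both $\psi$ and $\phi-\psi$
are positive definite. In that case
$\psi(g)=\langle\pi(g)\xi,\xi'\rangle$ for some vector $\xi'$. A trace
with $\phi(1)=1$ is a character iff every trace $\psi\le\phi$ is a
multiple of $\phi$, iff the von Neumann algebra $\pi(\Gamma)''$ is a
factor. The characters of a direct product of two groups are the
products of a character of each.

\begin{lemma}\label{hilbert}
Let $\phi$ be positive definite on $\Gamma$.
\begin{enumerate}
\item If $\phi(g_m^{-1}g_n)=0$ for all $m\neq n$, then $\pi(g_n)\xi\to0$
weakly.
\item If $\phi$ is constant and nonzero on a coset $g\Lambda$ of a
subgroup $\Lambda$, then $\xi$ has nonzero projection on the space of
$\Lambda$-fixed vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is Bessel's inequality. For part 2, the projection $\xi_0$ lies
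in the closed convex hull of $\pi(\Lambda)\xi$, being its element of
least norm. So $\langle\pi(g)\xi_0,\xi\rangle=\phi(g)\neq0$.
\end{proof}

\begin{lemma}\label{factor}
Let $\phi$ be a character of $\Gamma$ and let $N\lhd\Gamma$.
\begin{enumerate}
\item The central elements of $\pi(\Gamma)$ are scalars.
\item If $N$ fixes a nonzero vector, then $\pi$ is trivial on $N$.
\item Every $\Gamma$-invariant function $\psi\le\phi|_N$ on $N$ is a
multiple of $\phi|_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because $\pi(\Gamma)''$ is a factor. For part 2, the
projection on the $N$-fixed vectors lies in the centre of this factor.
For part 3, let $\tr$ be the faithful trace $A\mapsto\langle
A\xi,\xi\rangle$ on $\pi(\Gamma)''$. By the Radon--Nikodym theorem for
traces, $\psi(n)=\tr(A\pi(n))$ for a unique central element $A$ of
$\pi(N)''$. By uniqueness and the invariance of $\psi$, the operator $A$
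commutes with $\pi(\Gamma)$. So it is a scalar.
\end{proof}

\section{Points and lines}

The next lemma says that averaging a bounded function over lines through
a point has a smoothing effect, with no hypothesis on the function.
Think of $w_m(D)$ as attached to the line $X=mY+D$.

\begin{lemma}\label{lines}
Let $\kappa\in\mm$, let $Q$ be a positive integer, and let
$w_1,\dots,w_Q$ be functions from $\kappa\OO$ to the unit ball of a
Hilbert space. For $X,Y\in\kappa\OO$ put
\[
W(X,Y)=\frac1Q\sum_{m=1}^Qw_m(X-mY),\qquad Y'=(1+\kappa)(1+Y)-1.
\]
Then there are $X,Y\in\kappa\OO$ with $\|W(X,Y)-W(X,Y')\|^2\le20/Q$.
\end{lemma}

\begin{proof}
Given elements $a_1,\dots,a_k$ of an abelian group, consider the random
element $A=\sum n_ia_i$, where the $n_i$ are independent and uniform in
$\{0,\dots,Q-1\}$. We say that $A$ is {\bf spread} along the $a_i$. For
each $i$ and each complex function $F$ with $|F|\le1$ we then have
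\begin{equation}\label{spread}
|\E F(A+a_i)-\E F(A)|\le2/Q.
\end{equation}

In what follows $m,m'$ range over $\{1,\dots,Q\}$ and $\mu,\mu'$ over
$\{1,1+\kappa\}$. Let $P$ be a random element of the multiplicative
group $1+\kappa\OO$, spread along the elements
\[
c=\frac{m\mu-m'\mu'}{m-m'}\qquad(m\neq m').
\]
Put $Y=P-1$, so that $Y'=(1+\kappa)P-1$. Let $X$ be a random element of
the additive group $\kappa\OO$, independent of $P$, and spread along all
the finitely many possible values of $m(\mu P-1)$.

Fix $m\ne m'$ and define $R(d)=\E\langle w_m(X),w_{m'}(X+d)\rangle$. We
estimate
\[
E_{\mu,\mu'}=\E\big\langle w_m(X-m(\mu P-1)),\,
w_{m'}(X-m'(\mu'P-1))\big\rangle .
\]
For each value of $P$, translate $X$ by $m(\mu P-1)$. Since
\[
m(\mu P-1)-m'(\mu'P-1)=(m-m')(cP-1),
\]
it follows from (\ref{spread}) that $E_{\mu,\mu'}$ is within $2/Q$ of
$\E R((m-m')(cP-1))$. By (\ref{spread}) applied to $P$, this is within
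$2/Q$ of $\E R((m-m')(P-1))$, which does not depend on $\mu,\mu'$.

Now put $\Delta_m=w_m(X-mY)-w_m(X-mY')$. For $m\neq m'$, the number
$\E\langle\Delta_m,\Delta_{m'}\rangle$ is a sum of the four numbers
$E_{\mu,\mu'}$ with two plus signs and two minus signs. So its absolute
value is at most $16/Q$. As $\|\Delta_m\|\le2$, we get
\[
\E\Big\|\frac1Q\sum_m\Delta_m\Big\|^2\le\frac4Q+\frac{16}Q .
\]
Some value of $(X,Y)$ therefore satisfies the bound.
\end{proof}

Let $S\subset M^4$ be the group of unit quaternions, which we identify
with $SU(2)(M)$. Let $S^1\subset S$ be the subgroup of unit elements of
$M+M\mathbf i$. The scalar product of $x,y\in S$ is $x\cdot
y=\re(y^{-1}x)$.

\begin{lemma}\label{sphere}
Let $\zeta\in S^1$ have real part $\tau$, where $0<\tau<1$ and
$\tau\notin\mm$. Let $0<\delta\in\mm$, and put
\[
\sigma=\sqrt{1-\tau^2},\qquad\gamma=\sigma\delta,\qquad
B(q)=\{x\in S\mid |x-q|\in\gamma\OO\}.
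\]
Let $\psi\colon B(\zeta)\to\C$ be a function such that
\begin{enumerate}
\item $\psi(pqp^{-1})=\psi(q)$ for $q\in B(\zeta)$ and $p\in S$ with
$|p-1|\in\delta\OO$;
\item $\psi(y^{-1}x)=\langle v_x,w_y\rangle$ for $x\in B(\zeta)$ and
$y\in B(1)$, where $(v_x)$ and $(w_y)$ are bounded families in a Hilbert
space.
\end{enumerate}
Then $\psi(\zeta u)=\psi(\zeta)$ for every $u\in S^1$ with
$|u-1|\in\sigma\delta^2\OO$.
\end{lemma}

\begin{proof}
We can assume that all the vectors have norm at most $1$.

First, $\psi(q)$ depends only on $\re q$. Indeed, let $q,q'\in B(\zeta)$
have the same real part. Their imaginary parts have the same length,
which lies in $\sigma(1+\delta\OO)$. So the corresponding unit vectors
$n,n'$ satisfy $|n-n'|\in\delta\OO$. The quaternion
$p=(1-n'n)/|1-n'n|$ satisfies $pn=n'p$ and $|p-1|\in\delta\OO$, and it
conjugates $q$ to $q'$.

Next, $|\re(\zeta u)-\tau|\le|u-1|^2/2+\sigma|u-1|$. As $\tau$ is a unit
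of $\OO$, we get
\[
\re(\zeta u)=(1+\kappa)\tau\quad\text{with }\kappa\in\gamma^2\OO .
\]

Since $\zeta\cdot1=\tau$, we can choose orthonormal coordinates on $M^4$
in which
\[
\zeta=(\sqrt\tau,0,\sqrt{1-\tau},0),\qquad
1=(\sqrt\tau,0,0,\sqrt{1-\tau}).
\]
For $X,Y,D\in\gamma^2\OO$ and a positive integer $m$, define
\[
x(X,Y)=\Big(\frac{\sqrt\tau}{1+Y},\frac{\sqrt\tau\,X}{\gamma(1+Y)},*,0\Big),
\qquad
y(m,D)=\Big(\sqrt\tau\Big(1-\frac Dm\Big),\frac{\sqrt\tau\,\gamma}m,0,*\Big).
\]
Each $*$ stands for the positive element which makes the vector a unit
vector. It exists: the squares of the first two coordinates add up to an
element of $\tau+\gamma^2\OO$, and
\[
1-\tau+\gamma^2\OO=(1-\tau)(1+\delta^2\OO)
\]
because $1-\tau=\sigma^2/(1+\tau)$. This also shows that each $*$ lies
in $\sqrt{1-\tau}+\gamma\OO$. So $x(X,Y)\in B(\zeta)$ and $y(m,D)\in
B(1)$. The starred coordinates do not contribute to the scalar product,
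which is
\[
x(X,Y)\cdot y(m,D)=\tau\,\frac{1+(X-D)/m}{1+Y}.
\]
It equals $\tau$ for $D=X-mY$. It equals $(1+\kappa)\tau$ for $D=X-mY'$,
with $Y'$ as in Lemma \ref{lines}.

Apply that lemma to $w_m(D)=w_{y(m,D)}$. For all $X,Y\in\kappa\OO$ we
have
\[
\psi(\zeta)=\langle v_{x(X,Y)},W(X,Y)\rangle,\qquad
\psi(\zeta u)=\langle v_{x(X,Y)},W(X,Y')\rangle .
\]
Hence $|\psi(\zeta)-\psi(\zeta u)|^2\le20/Q$ for every positive integer
$Q$.
\end{proof}

\section{Maximal tori}

For each root $\alpha$ of $T$ there is a homomorphism $j_\alpha\colon
SU(2)\to K$ whose restriction to the circle is the coroot $\alpha^\vee$.
Its image commutes with $\ker\alpha$, and $\alpha(\alpha^\vee(u))=u^2$.
These maps are algebraic, so they extend to $M$-points and they respect
congruence subgroups.

\begin{proposition}\label{torus}
Let $J\subset\mm$ be an ideal, let $\Gamma$ be either $G(J)$ or $G$, and
let $\phi$ be a trace on $\Gamma$. Let $\eps$ be a scale and let
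$t\in\Gamma\cap T(\eps\OO)$ have leading term in $U_\eps$. Then $\phi$
is constant on $t\,T(\eps J^2)$.
\end{proposition}

\begin{proof}
Put $a=r_\eps(t)$. Call a root $\alpha$ {\bf large} if
$\alpha(a)^2\neq1$ in the case $\eps=1$, and if $d\alpha(a)\neq0$ in the
case $\eps\in\mm$. There is a large root because $a\in U_\eps$. If
$\alpha$ is large and $\beta$ is not, then the reflection of $\alpha$ in
$\beta$ is large, since it differs from $\alpha$ by an integer multiple
of $\beta$. So every root either lies in the span of the large roots or
is orthogonal to it. The root system being irreducible, there are large
roots $\alpha_1,\dots,\alpha_k$ whose coroots give a basis of $\ttt$.

The map $(u_i)\mapsto\prod\alpha_i^\vee(u_i)$ has a Lipschitz inverse
near the identity of $T$. By transfer, each element of $T(\eps J^2)$ is
such a product with $|u_i-1|\in\eps J^2$. Multiplying $t$ by one of the
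factors does not change its leading term. So it suffices to prove
\[
\phi(t\,\alpha^\vee(u))=\phi(t)
\]
for $\alpha$ large and $|u-1|\le\eps\delta^2$, where $0<\delta\in J$.

Write $\alpha(t)=\zeta^2$ with $\zeta\in S^1$ and $\tau=\re\zeta\ge0$,
and put $\sigma=\sqrt{1-\tau^2}$. Then $|\alpha(t)+1|=2\tau$ and
$|\alpha(t)-1|=2\sigma$. Since $\alpha$ is large, $\tau\notin\mm$ and
$\sigma\OO=\eps\OO$. Put $j=j_\alpha$ and $z=t\,j(\zeta)^{-1}$. Then
$\alpha(z)=1$, so $z$ commutes with $j(S)$.

We use the notation of Lemma \ref{sphere}. For $q\in B(\zeta)$ the
element $zj(q)=t\,j(\zeta^{-1}q)$ lies in $tG(J)\subset\Gamma$. So we
can define $\psi(q)=\phi(zj(q))$. Condition 1 of that lemma holds
because $j(p)\in G(J)$ commutes with $z$. Condition 2 holds because
\[
\psi(y^{-1}x)=\phi(j(y)^{-1}zj(x))
=\langle\pi(zj(x))\xi,\pi(j(y))\xi\rangle .
\]
Hence $\psi(\zeta u)=\psi(\zeta)$, which is the required equality.
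\end{proof}

\section{Congruence subgroups}

Fix an ideal $J\subset\mm$ and put $\Gamma=G(J)$. The main point is that
one nonzero value of a character forces a large kernel.

\begin{lemma}\label{kernel}
Let $\phi$ be a character of $\Gamma$. Suppose that $\phi(g)\neq0$ and
$\eps=\ell(g)>0$. Then $\pi$ is trivial on $G(\eps J^4)$.
\end{lemma}

\begin{proof}
Conjugation by $G$ preserves $\ell$ and all congruence subgroups. So,
after replacing $\phi$ by a conjugate, we can assume $g\in T(M)$. We
have $r_\eps(g)\ne0$. By Proposition \ref{torus} and Lemma
\ref{hilbert}(2), the vector $\xi$ has a nonzero projection $\xi_0$ on
the space fixed by $T(\eps J^2)$.

Let $0<\eps'\in\eps J^2$ and choose $s\in T(\eps'\OO)$ with regular
leading term. Then
$\langle\pi(s^n)\xi,\xi_0\rangle=\|\xi_0\|^2$ for all $n$. By Lemma
\ref{hilbert}(1) there is $n\ge1$ with $\phi(s^n)\neq0$. The leading
term of $s^n$ is again regular. By Lemma \ref{regular} with $I=J^2$,
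every element of $s^nG(\eps'J^2)$ is conjugate in $\Gamma$ to an element
of $s^nT(\eps'J^2)$. So Proposition \ref{torus} shows that $\phi$ is
constant on $s^nG(\eps'J^2)$. By Lemmas \ref{hilbert}(2) and
\ref{factor}(2), $\pi$ is trivial on $G(\eps'J^2)$. The union of these
groups is $G(\eps J^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{congruence}]
Let $\phi$ be a character of $\Gamma$, and let $1=A_0\subset A_1\subset
A_2\subset\cdots$ be the upper central series of $\pi(\Gamma)$. If
$\phi(g)\neq0$, then $\pi(g)\in A_4$ by Lemmas \ref{kernel} and
\ref{basic}(2). The elements of $A_1$ are scalars. So it suffices to
show, by induction on $k\ge2$, that $\phi(g)=0$ whenever $\pi(g)\in
A_k\setminus A_{k-1}$.

For such $g$, the map $x\mapsto\pi(g^{-1}xgx^{-1})A_{k-2}$ is a
nontrivial homomorphism from $\Gamma$ to $A_{k-1}/A_{k-2}$. If $k=2$, we
obtain $x$ and a scalar $c\ne1$ with $\pi(xgx^{-1})=c\,\pi(g)$. Then
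$\phi(g)=c\,\phi(g)$, so $\phi(g)=0$. If $k>2$, we use that the
homomorphism has infinite image, by Lemma \ref{basic}(4). So $g$ has
conjugates $g_1,g_2,\dots$ with $\pi(g_m^{-1}g_n)\in A_{k-1}\setminus
A_{k-2}$ for $m\neq n$. By induction $\phi(g_m^{-1}g_n)=0$, and Lemma
\ref{hilbert}(1) gives $\phi(g)=\lim\phi(g_n)=0$.
\end{proof}

To complete the classification we must decide which centrally induced
functions are extreme.

\begin{proposition}\label{pairs}
Let $N\lhd\Gamma$, let $\chi$ be a $\Gamma$-invariant homomorphism from
$N$ to the circle, and let $\phi$ be its extension by zero. Then $\phi$
is a character iff $N$ contains every $g\in\Gamma$ with
$[g,\Gamma]\subset\ker\chi$.
\end{proposition}

\begin{proof}
The function $\phi$ is a trace, and $\pi(n)$ is the scalar $\chi(n)$ for
$n\in N$. If $\phi$ is a character and $[g,\Gamma]\subset\ker\chi$, then
$\pi(g)$ is a scalar by Lemma \ref{factor}(1). So $g\in N$.

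Conversely, assume the condition and let $\psi\le\phi$ be a trace, say
$\psi(g)=\langle\pi(g)\xi,\xi'\rangle$. Then $\psi(ng)=\chi(n)\psi(g)$
for $n\in N$. So we only need $\psi(g)=0$ for $g\notin N$. If
$[g,\Gamma]\subset N$, some conjugate of $g$ has the form $ng$ with
$\chi(n)\ne1$, and $\psi(g)=0$. Otherwise $gN$ is not central in
$\Gamma/N$, so it has infinitely many conjugates by Lemma
\ref{basic}(4). Then $\psi(g)=0$ by Lemma \ref{hilbert}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{list00}]
Take $J=\mm$, so that $J^4=\mm$. Let $\phi$ be a character with support
$N$. Let $1\neq g\in N$ and $\eps=\ell(g)$. By Lemma \ref{kernel}, $\pi$
is trivial on $G(\eps\mm)$. So $\pi(G(\eps\OO))$ is central, hence
scalar, and $G(\eps\OO)\subset N$. It follows that $N=G(I)$ for an ideal
$I\subset\mm$, and that $\phi|_N$ is trivial on $G(I\mm)$. If
$I=\eps\OO\neq0$, then $\phi|_N$ factors through $r_\eps$. Otherwise
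$I\mm=I$ and $\phi|_N=1$.

It remains to apply Proposition \ref{pairs}. For $1\neq g\in G^{00}$ and
$\eps=\ell(g)$, the lengths $\ell([g,x])$ with $x\in G^{00}$ generate
the ideal $\eps\mm$. This follows from Lemma \ref{basic}(2), since $\kk$
has trivial centre. So an element $g\notin G(I)$ satisfies
$[g,G^{00}]\subset G(I)$ iff $I=\ell(g)\mm$. A nonzero principal ideal
is not of this form, so all the functions in part 1 are characters. The
characteristic function of $G(I)$ is a character iff $I$ is not of the
form $\eps\mm$ with $0<\eps\in\mm$.
\end{proof}

\begin{corollary}\label{leading}
Every trace $\phi$ on $G^{00}$ depends only on leading terms:
$\phi(gh)=\phi(g)$ whenever $\ell(h)\in\ell(g)\mm$.
\end{corollary}

\begin{proof}
This holds for the functions in Theorem \ref{list00}, and it is
preserved by convex combinations and pointwise limits. Apply the
Krein--Milman theorem.
\end{proof}

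\section{Domination}

We turn to $G$. Fix a scale $\eps$, put $N=G(\eps\OO)$, and drop the
subscript from $L_\eps$, $C_\eps$, $U_\eps$ and $r_\eps$. We write $L$
multiplicatively.

\begin{lemma}\label{continuous}
For every trace $\phi$ on $G$ there is a bounded continuous
$K$-invariant function $F$ on $U$ such that $\phi=F\circ r$ on
$r^{-1}(U)$.
\end{lemma}

\begin{proof}
By Proposition \ref{torus} with $J=\mm$, there is a function $F$ on
$C\cap U$ with $\phi(t)=F(r(t))$ for all $t\in T(\eps\OO)\cap
r^{-1}(U)$.

We show that $F$ is continuous. Let $a_n\to a$ in $C\cap U$, and choose
$t_n,t\in T(\eps\OO)$ with leading terms $a_n,a$. Take a nonprincipal
ultrafilter $\mathcal U$ on the natural numbers, and let $M^*$ be the
corresponding ultrapower of $M$, with ideal of infinitesimals $\mm^*$.
The formula $\phi^*([g_n])=\lim_{\mathcal U}\phi(g_n)$ defines a trace
on $K(M^*)$. The class $[t_n]$ lies in $t\,T(\eps\mm^*)$. So Proposition
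\ref{torus}, applied over $M^*$, gives $\lim_{\mathcal U}F(a_n)=F(a)$.
As $\mathcal U$ is arbitrary, $F(a_n)\to F(a)$.

The function $F$ is invariant under the Weyl group, because $K\subset
G$. The quotient of $C$ by the Weyl group is homeomorphic to $L/K$, so
$F$ extends to a continuous invariant function on $U$. We conclude by
parts 1 and 3 of Lemma \ref{basic}.
\end{proof}

\begin{theorem}\label{domination}
Let $\phi$ be a trace on $G$. There is a unique decomposition
\[
\phi|_N=\phi^c_\eps\circ r+\phi^s_\eps
\]
in which $\phi^c_\eps$ is a continuous $K$-invariant positive definite
function on $L$, and $\phi^s_\eps$ is a $G$-invariant positive definite
function on $N$ which vanishes outside $r^{-1}(Z_\eps)$.
\end{theorem}

\begin{proof}
Uniqueness follows from the density of $U$. Let $F$ be as in Lemma
\ref{continuous}.

{\em The continuous part.} Let $f$ be a continuous function on $L$ with
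compact support. Choose $a_1,\dots,a_n$ independently and uniformly from
a compact neighbourhood of the support. Almost surely $a_j^{-1}a_i\in U$
for $i\neq j$. Lifting the $a_i$ to $N$, we get
\[
\phi(1)\sum_i|f(a_i)|^2+\sum_{i\neq j}f(a_i)\overline{f(a_j)}
F(a_j^{-1}a_i)\ge0 .
\]
Take expectations, divide by $n^2$ and let $n\to\infty$. This gives
\[
\iint f(a)\overline{f(b)}F(b^{-1}a)\,da\,db\ge0 .
\]
A bounded measurable function with this property agrees almost
everywhere with a continuous positive definite function $\phi^c$
\cite[\S3.3]{Folland}. By continuity $\phi^c=F$ on $U$, and $\phi^c$ is
invariant. Put $\phi^s=\phi|_N-\phi^c\circ r$. This function is
$G$-invariant and vanishes on $r^{-1}(U)$.

{\em Positivity of the remainder.} Let $g_1,\dots,g_n\in N$ and
$c_1,\dots,c_n\in\C$. Put
\[
a_i=r(g_i),\qquad v=\sum_i c_i\pi(g_i)\xi,\qquad
A=\sum_{i,j}c_i\overline{c_j}\,\phi^c(a_j^{-1}a_i).
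\]
We must show $\|v\|^2\ge A$. Fix a real $\eta>0$ and a positive integer
$p$. Choose $b_1,\dots,b_p\in L$ close to the identity such that, for
all $i,j$ and all $k\ne l$, the elements $a_j^{-1}a_ib_k$ and
$b_l^{-1}a_j^{-1}a_ib_k$ lie in $U$. Almost every choice has this
property. Lift $b_k$ to $h_k\in N$ and put $v_k=\sum_i
c_i\pi(g_ih_k)\xi$. If the $b_k$ are close enough to the identity, then
$\langle v_k,v\rangle$ and $\langle v_k,v_l\rangle$, for $k\neq l$, are
within $\eta$ of $A\ge0$. Therefore
\[
0\le\Big\|v-\frac1p\sum_kv_k\Big\|^2
\le\|v\|^2-A+3\eta+\frac{\phi(1)}p\Big(\sum_i|c_i|\Big)^2 .
\]
Let $\eta\to0$ and $p\to\infty$.

{\em Support of the remainder.} If $\eps\in\mm$, then $U=L\setminus
Z_\eps$ and we are done. Let $\eps=1$ and suppose $a=\sta(g)\notin Z$.
The conjugacy class of $a$ is a manifold of positive dimension. So we
can choose $x_1,x_2,\dots\in K$ such that the elements
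$a_n=x_nax_n^{-1}$ are distinct and close to $a$. For $m\neq n$, the
element $a_m^{-1}a_n$ is close to $1$ and different from $1$, so it lies
in $U$. Lemma \ref{hilbert}(1), applied to $\phi^s$ and the elements
$x_ngx_n^{-1}$, gives $\phi^s(g)=0$.
\end{proof}

For $\eps=1$ this is the promised analogue of Theorem \ref{cd}: outside
finitely many cosets of $G^{00}$, an arbitrary trace on $G$ is a
continuous function on $G/G^{00}$.

\begin{remark}\label{additive}
By uniqueness the decomposition is additive in $\phi$. So if
$\psi\le\phi$ are traces, then $\psi^c_\eps\le\phi^c_\eps$ and
$\psi^s_\eps\le\phi^s_\eps$.
\end{remark}

\section{Coadjoint orbits}

Consider the continuous $K$-invariant positive definite functions on
$L_\eps$ with value $1$ at the identity. For $\eps=1$, the extreme ones
are the normalized irreducible characters of $K$, by the Peter--Weyl
theorem. For $\eps\in\mm$, they are the Fourier transforms of the
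coadjoint orbits, the zero orbit included, by Bochner's theorem.

\begin{proof}[Proof of Theorem \ref{listG}]
Let $\phi$ be a character. By Lemma \ref{factor}(1) we have
$\phi(zg)=\omega(z)\phi(g)$ for $z\in Z$, with $\omega$ a homomorphism.
Fix a scale $\eps$. By Lemma \ref{factor}(3), $\phi^c_\eps\circ
r_\eps=c\,\phi$ on $G(\eps\OO)$ for some constant $c$. On
$r_\eps^{-1}(U_\eps)$ the left side equals $\phi$. So either $c=1$, or
$\phi^c_\eps$ vanishes on the dense set $U_\eps$. Thus one of the
following holds.
\begin{itemize}
\item $\phi=\phi^c_\eps\circ r_\eps$ on $G(\eps\OO)$. We then call
$\eps$ {\bf continuous}. By Lemma \ref{factor}(3), the function
$\phi^c_\eps$ is extreme.
\item $\phi$ vanishes at every $g\in G(\eps\OO)$ with $r_\eps(g)\notin
Z_\eps$.
\end{itemize}
If $1$ is continuous, $\phi$ is of type (a). Suppose it is not, so that
$\phi$ vanishes outside $ZG^{00}$. If $\eps$ is continuous, then so is
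every scale generating the same ideal. Moreover $\phi=1$ on
$G(\eps\mm)$, so every scale in $\eps\mm$ is continuous with orbit zero.
Hence the continuous scales are the positive elements of an ideal
$I\subset\mm$. If $g\in G^{00}\setminus G(I)$, then $\ell(g)$ is not
continuous, so $\phi(g)=0$. If every continuous scale has orbit zero,
$\phi$ is of type (c). If some continuous scale $\eps$ has a nonzero
orbit, then $I=\eps\OO$ and $\phi$ is of type (b).

Conversely, let $\phi$ be one of the listed functions. It is a trace,
because it is an invariant positive definite function on a normal
subgroup, extended by zero. Let $\psi\le\phi$ be a trace. We use Remark
\ref{additive} repeatedly.

In case (a) we have $\psi^s_1=0$ and $\psi^c_1\le\theta$, so $\psi$ is a
multiple of $\phi$. In cases (b) and (c), let $ZG(I)$ be the normal
subgroup from which $\phi$ is extended. Since $\pi$ is scalar on $Z$, we
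have $\psi(zg)=\omega(z)\psi(g)$. At every scale $\eps'\notin I$ we have
$\phi^c_{\eps'}=0$, hence $\psi^c_{\eps'}=0$. So $\psi$ vanishes outside
$ZG(I)$. In case (c), $\pi$ is trivial on $G(I)$, so $\psi=\psi(1)\phi$.
In case (b), $\psi^s_\eps=0$, and $\psi^c_\eps$ is a multiple of the
Fourier transform of $\Omega$. So again $\psi=\psi(1)\phi$.
\end{proof}

For $K=SU(2)$, the characters which are trivial on $Z$ give the list in
Example \ref{example}. The radius of $\Omega$ can be absorbed in $\eps$.
We end this section with an application to ergodic theory.

\begin{corollary}\label{actions}
Let $G$ act on a probability space $(X,\nu)$ by measure preserving
transformations, and suppose that each fixed point set $X^g$ is
measurable. If every set which is invariant up to null sets has measure
$0$ or $1$, then $\nu(X^g)\in\{0,1\}$ for all $g\in G$.
\end{corollary}

\begin{proof}
The function $\phi(g)=\nu(X^g)$ is a trace, being an average of
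characteristic functions of subgroups. Fix a scale $\eps$ and write
$L_\eps$ multiplicatively. Since $X^g\subset X^{g^k}$, we have
$\phi^c_\eps(a^k)\ge\phi^c_\eps(a)$ for $a$ in a dense set, hence for
all $a$. Every $a\in L_\eps$ has roots arbitrarily close to the
identity, where $\phi^c_\eps$ attains its maximum. So $\phi^c_\eps$ is a
constant $c$.

Let $g\in G(\eps\OO)$ with $r_\eps(g)\notin Z_\eps$, and let $g'$ be a
conjugate of $g$. Then $\phi(g)=\phi(g')=c$. Choose a countable
divisible subgroup $\Lambda$ of $G(\eps\OO)$ containing $g$ and $g'$,
and let $\Lambda_x$ be the stabilizer of $x\in X$. The vector
$\xi=(\delta_{\Lambda_x})_x$ in
$\int^\oplus\ell^2(\Lambda/\Lambda_x)\,d\nu(x)$ has matrix coefficient
$\phi|_\Lambda$. Since $\phi-c$ is positive definite on $\Lambda$, every
convex combination of translates of $\xi$ has squared norm at least $c$.
Hence so does the projection $\xi_0$ of $\xi$ on the fixed vectors.

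Almost everywhere we have $\|\xi_0(x)\|\le1$, and $\xi_0(x)=0$ unless
$\Lambda_x$ has finite index, that is, unless $\Lambda_x=\Lambda$. So
the set of points fixed by $\Lambda$ has measure at least $c$. It
therefore agrees up to null sets with both $X^g$ and $X^{g'}$. Thus
$X^g$ is invariant up to null sets.

This proves the claim for $g\notin ZG^{00}$ and for $g\in G^{00}$. The
set $X^z$ is invariant for $z\in Z$. Finally let $g=zh$ with $z\in Z$
and $1\ne h\in G^{00}$, and put $k=|Z|$. Then $X^g\subset X^{h^k}$, and
$\phi(h^k)=\phi(h)$ by the first paragraph. So either $X^g$ is null, or
$h$ acts trivially almost everywhere and $X^g$ agrees with $X^z$.
\end{proof}

\section{Definably compact groups}

Now let $M$ be a saturated o-minimal expansion of a real closed field.
By saturation it properly contains a subfield isomorphic to $\R$. Let
$G$ be a definably compact definably connected group in $M$. We use
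three known results.
\begin{enumerate}
\item The commutator subgroup $[G,G]$ is definable, definably connected
and semisimple. The group $G$ is the almost direct product of $[G,G]$
and the identity component $A$ of its centre \cite[Cor. 6.4]{HPP11}.
\item The group $[G,G]$ is definably isomorphic to $H(M)$, for a
semialgebraic group $H$ defined over the real algebraic numbers
\cite[Thm. 4.4]{HPP11}. Here one also uses that every real closed field
definable in $M$ is definably isomorphic to $M$ \cite{OPP}.
\item In a definably compact definably connected group, $G^{00}$ is the
only torsion free type-definable subgroup of bounded index
\cite[\S4]{Ber07}.
\end{enumerate}

\begin{proposition}\label{reduction}
There are compact connected simply connected Lie groups $K_1,\dots,K_n$
with simple Lie algebras, and a surjective definable homomorphism
\[
f\colon A\times K_1(M)\times\dots\times K_n(M)\to G
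\]
with finite kernel. It restricts to an isomorphism from
$A^{00}\times\prod_iK_i(\mm)$ onto $G^{00}$, where $K_i(\mm)$ is the
kernel of $\sta\colon K_i(M)\to K_i$.
\end{proposition}

\begin{proof}
The Lie group $H(\R)$ is compact, connected and semisimple. Let
$\widetilde H=\prod K_i$ be its universal cover, and identify the two
Lie algebras. The graph of the covering map is the identity component of
the semialgebraic group
\[
\{(k,h)\in\widetilde H\times H(\R)\mid\Ad k=\Ad h\}.
\]
So the covering map is semialgebraic, and transfer gives $f$.

The subgroup $A^{00}\times\prod K_i(\mm)$ is type-definable of bounded
index. It is torsion free, by result 3 for $A^{00}$ and by Lemma
\ref{basic}(1) for the other factors. So $f$ is injective on it. Its
image is a torsion free type-definable subgroup of bounded index, and
therefore equals $G^{00}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
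Passing to the definably connected component does not change $G^{00}$,
so Proposition \ref{reduction} applies. A character of $G^{00}$ is then
the product of a homomorphism from $A^{00}$ to the circle and of
characters of the groups $K_i(\mm)$. These are centrally induced by
Theorem \ref{congruence}, and hence so is the product.
\end{proof}

The same proof lists the characters of $G^{00}$, by means of Theorem
\ref{list00}. For $G$ itself we obtain:

\begin{corollary}
Let $G$ be definably compact and definably connected. The characters of
$G$ correspond under $f$ to the products
$\chi\otimes\phi_1\otimes\dots\otimes\phi_n$ which equal $1$ on $\ker
f$, where $\chi$ is any homomorphism from $A$ to the circle and $\phi_i$
is one of the characters of $K_i(M)$ listed in Theorem \ref{listG}.
\end{corollary}

Compactness entered through the conjugacy of every element into a
maximal torus. In a noncompact group a leading term can be nilpotent,
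and our argument does not cover that case. We expect the conclusion to
persist.

\begin{conjecture}
Let $H$ be a semisimple real algebraic group and let $J\subset\mm$ be an
ideal. Then every character of the congruence subgroup $H(J)$ is
centrally induced.
\end{conjecture}

\end{document}
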